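\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\ensuremath{\mathcal{A}}}
\newcommand{\R}{\ensuremath{\mathcal{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PRE}{\mathrm{OPT}_{\mathrm{pre}}}
\newcommand{\ct}{\mathsf{count}}
\newcommand{\rej}{\mathsf{rej}}

\begin{document}
\title{Optimal Competitive Ratios for Online Non-Preemptive\\ Weighted Flow-time with Rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online non-preemptive scheduling on unrelated machines, where the goal is to minimize the weighted flow-time and the algorithm may reject an $\epsilon$-fraction of the total weight. The best known competitive ratio is $O(1/\epsilon^3)$, obtained in 2018 by Lucarelli, Moseley, Thang, Srivastav and Trystram and by Gupta, Kumar and Li.

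We determine the optimal dependence on $\epsilon$. For every number of machines, it is $\Theta(1/\epsilon^2)$ for deterministic algorithms and $\Theta(1/\epsilon^{3/2})$ for randomized algorithms. Both statements hold whether or not a rejected job is charged for the time that it spends in the system. When it is charged, we also find the leading constant: the optimal deterministic ratio is $(1+o(1))/(2\epsilon^2)$.
\end{abstract}

\section{Introduction}

This paper concerns the online scheduling of jobs on unrelated machines without preemption. A job $j$ becomes known at its release time $r_j$. It has a weight $w_j$, and it needs $p_{ij}$ uninterrupted time units if it is run on machine $i$. The objective is the weighted flow-time $\sum_j w_j(C_j-r_j)$, where $C_j$ is the time at which $j$ completes.

No online algorithm has a bounded competitive ratio for this problem, even on one machine~\cite{CKZ}. The usual remedy is to give the algorithm faster machines~\cite{KP}. This works when preemption is allowed~\cite{CGKM,AGK}, but without preemption no constant speed is enough~\cite{LTST}. Choudhury et al.~\cite{CDGK} introduced a different relaxation, in which the algorithm may reject an $\epsilon$-fraction of the total weight and is compared with an optimum that completes every job.

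In this model, Lucarelli et al.~\cite{LMTST} and Gupta et al.~\cite{GKL} gave deterministic $O(1/\epsilon^3)$-competitive algorithms, and the latter paper obtained $O(1/\epsilon^2)$ on a single machine. To our knowledge these bounds have not been improved, with or without randomization, and no matching lower bound was known. What is the best ratio that a rejection budget of $\epsilon$ allows?

\subsection{Our Results and Approach}

We answer this question for deterministic and for randomized algorithms. There are two ways to measure the cost. We write $F$ for the weighted flow-time of the completed jobs. Following~\cite{GKL}, we also consider the larger cost $F^+$, which in addition charges each rejected job until its rejection.

\begin{theorem}\label{thm:det}
For every $0<\epsilon<1$, there is a deterministic non-preemptive algorithm for unrelated machines that rejects at most an $\epsilon$-fraction of the total weight and has competitive ratio
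$\frac{1}{2\epsilon^2}+O(\epsilon^{-5/3})$ for $F^+$, and hence for $F$.
\end{theorem}

\begin{theorem}\label{thm:rand}
For every $0<\epsilon<1$, there is a randomized non-preemptive algorithm for unrelated machines that always rejects at most an $\epsilon$-fraction of the total weight and has competitive ratio $O(\epsilon^{-3/2})$ for $F^+$, and hence for $F$.
\end{theorem}

Both algorithms dispatch every job on arrival, and both guarantees hold against an optimum that may preempt and migrate jobs. The matching lower bounds need only one machine.

\begin{theorem}\label{thm:lb}
The following hold for every number of machines, even against the non-preemptive optimum.
\begin{enumerate}
\item[(a)] A deterministic algorithm that rejects at most an $\epsilon$-fraction of the total weight has competitive ratio at least $\frac1{2\epsilon^2}-O(\frac1\epsilon)$ for $F^+$ and at least $\frac1{4\epsilon^2}-O(\frac1\epsilon)$ for $F$.
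\item[(b)] A randomized algorithm that rejects at most an $\epsilon$-fraction of the total weight in expectation has competitive ratio $\Omega(\epsilon^{-3/2})$ for $F$, and hence for $F^+$.
\end{enumerate}
\end{theorem}

For $F$, these results leave the leading deterministic constant between $1/4$ and $1/2$.

The value $1/(2\epsilon^2)$ has a simple origin. Suppose that a job of weight $w$ and size $p$ has just started. Dense jobs of total weight about $w/\epsilon$ and total size $p$ can pile up behind it before its rejection becomes affordable. If such jobs keep arriving at full rate, then rejecting an $\epsilon$-fraction of them clears the pile linearly over a time $p/\epsilon$. This costs $wp/(2\epsilon^2)$.

Our deterministic algorithm makes every other loss of lower order. As in~\cite{GKL}, we dispatch jobs by the greedy rule of Anand et al.~\cite{AGK}, run on slightly faster virtual machines, and we use rejections to make up for the missing speed. In~\cite{GKL} the losses of these two stages multiply. We show that the real cost is at most a constant times the virtual cost, plus $O(1/\epsilon^2)$ times the weighted processing time of the assignment. The dispatching rule keeps the latter close to the optimum or below it, so the losses add.

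There are two rejection rules. The \emph{preempt rule}, which goes back to~\cite{LTST}, rejects the running job once enough weight has arrived during its execution. The \emph{credit rule} rejects about an $\epsilon$-fraction of the volume in each density class. It plays the role of the weight-gap rule of~\cite{LMTST} and of the buckets of~\cite{GKL}. To reach the constant $1/2$, each rule must be able to use nearly the whole budget. We arrange this by moving credit to a lower density class, where volume is cheap to reject.

The randomized algorithm places each job at a random position in a longer slot, so that the adversary cannot tell when the job runs. Padding every job by a large factor would waste too much capacity, so the padding shrinks as weight accumulates in the size class of the job. A third rule, the \emph{closing rule}, reduces the analysis of each size class to a sparse sequence of moments that do not depend on the random choices. At each of them, a heavy job is unlikely to be the cause of a pile.

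\subsection{Related Works}

With preemption on one machine, the best known ratios are logarithmic in the parameters of the instance~\cite{BD,AT}. A constant ratio was ruled out by Bansal and Chan~\cite{BC} for deterministic algorithms and recently by Lindermayr~\cite{Lin} for randomized ones. With speed $1+\epsilon$, Chadha et al.~\cite{CGKM} obtained a constant ratio on unrelated machines. Anand et al.~\cite{AGK} gave a dual-fitting analysis, which our Lemma~\ref{lem:dual} adapts.

Without preemption, Lucarelli et al.~\cite{LTST} obtained the ratio $O(1/(\epsilon_s\epsilon_r))$ with speed $1+\epsilon_s$ and rejection budget $\epsilon_r$. For unit weights, the ratio $O(1/\epsilon^2)$ was achieved with rejection alone in~\cite{LMTSTu}. Geng et al.~\cite{GSYZ} showed that randomization helps when nothing may be rejected. For $n$ unit-weight jobs on $m$ identical machines, with $n$ known in advance, they proved that the optimal randomized ratio is $\Theta(\sqrt{n/m})$. Our lower bounds build on two standard devices: releasing short jobs just after a long job starts~\cite{KTW,CKZ}, and preserving a backlog by a stream of short jobs (see, e.g.,~\cite{BC}).

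\section{Definitions and Notations}

\subsection{Problem definition}

An instance consists of a set of machines and a finite set of jobs, indexed in order of arrival. We have $w_j>0$ and $p_{ij}\in(0,\infty]$, and every job has a finite size on some machine. A job that has started runs until it completes or is rejected. Any unfinished job may be rejected, and rejection is final. Let $L_j$ be the time at which $j$ completes or is rejected. Then
\[
F=\sum_{j\text{ completed}}w_j(L_j-r_j),\qquad F^+=\sum_{j}w_j(L_j-r_j).
\]
The rejection budget must be respected on every instance. Since a prefix of an instance is an instance, it is then respected at every time, relative to the weight released so far.

Let $\OPT$ be the least cost of a non-preemptive schedule of all jobs. Let $\PRE\le\OPT$ be the least cost when preemption and migration are allowed, with each job using at most one machine at a time. Randomized algorithms are measured by their expected cost against an oblivious adversary. All hidden constants are absolute.

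\subsection{Linear Programming Formulation}

We use the relaxation of~\cite{AGK} with two parameters $0<\theta\le1/4$ and $0<\eta\le1/2$, fixed in Section~\ref{sec:alg}. For $t\ge r_j$ and $p_{ij}<\infty$, the variable $x_{ijt}\geq 0$ is the rate at which machine $i$ processes $j$ at time $t$.
\begin{gather*}
\min\ \sum_{i,j}\int_{r_j}^\infty w_j\Bigl((1+\eta)\frac{t-r_j}{p_{ij}}+\frac1\theta+\frac12\Bigr)x_{ijt}\,dt\\
\sum_i\int_{r_j}^\infty\frac{x_{ijt}}{p_{ij}}\,dt=1\quad\forall j,
\qquad\qquad \sum_j x_{ijt}\le1\quad\forall i,t.
\end{gather*}
In any preemptive schedule, both $\sum_i\int\frac{t-r_j}{p_{ij}}x_{ijt}\,dt$ and $\sum_i\int x_{ijt}\,dt$ are at most the flow-time of $j$. Hence the value of the program is at most $(1/\theta+2)\PRE$. The dual maximizes $\sum_j\alpha_j-\sum_i\int\beta_{it}\,dt$ subject to $\beta_{it}\ge0$ and
\begin{equation}\label{eq:dual}
\frac{\alpha_j}{p_{ij}}-\beta_{it}\le w_j\Bigl((1+\eta)\frac{t-r_j}{p_{ij}}+\frac1\theta+\frac12\Bigr)\qquad\forall i,j,\ t\ge r_j.
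\end{equation}

\subsection{Notations}

\begin{itemize}
\item $(x)^+=\max\{x,0\}$, and $\delta_{ij}=w_j/p_{ij}$ is the density of $j$ on machine $i$.
\item $S_j$ is the time at which $j$ starts, if it does. The job is \emph{pending} during $[r_j,L_j)$ and \emph{running} during $[S_j,L_j)$. A pending job that is not running is \emph{waiting}.
\item Given items with release times $r_j$ and sizes $x_j$, their \emph{workload at speed $\sigma$} is the unfinished work of a server of speed $\sigma$ that works whenever it can:
\[
V(t)=\max_{t'\le t}\Bigl(\sum_{j:\,t'\le r_j\le t}x_j-\sigma(t-t')\Bigr).
\]
We write $V^{<j}$ for the workload of the items that precede $j$.
\end{itemize}

\begin{lemma}\label{lem:work}
Workloads have the following properties.
\begin{enumerate}
\item[(i)] Adding items or lowering the speed does not decrease $V$. Also $V(t')\le V(t)+\sigma(t-t')$ for $t'\le t$.
\item[(ii)] The workload of sizes $x_j+x'_j$ at speed $\sigma+\sigma'$ is at most the workload of the $x_j$ at speed $\sigma$ plus that of the $x'_j$ at speed $\sigma'$.
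\item[(iii)] $\sigma\int V(t)\,dt=\sum_jx_j\bigl(V^{<j}(r_j)+x_j/2\bigr)\le\frac12\bigl(\sum_jx_j\bigr)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from the formula for $V$. For (iii), the quantity $V^2/2$ starts and ends at $0$. It jumps by $x_j(V^{<j}(r_j)+x_j/2)$ when $j$ arrives, and otherwise decreases at rate $\sigma V$. The inequality uses $V^{<j}\le\sum_{h<j}x_h$.
\end{proof}

\section{The Algorithms}\label{sec:alg}

We describe the deterministic algorithm \A{} and the randomized algorithm \R{} together. Each has an accuracy $\theta$ and a rejection rate $\gamma$:
\[
\A:\quad\theta=\frac{\epsilon^{1/3}}4,\quad\gamma=\frac{\epsilon}{1+2\theta};
\qquad\qquad
\R:\quad\theta=\frac14,\quad\gamma=\frac\epsilon4 .
\]
In both cases, $b=1+\theta$ and $\eta=\theta\gamma/2$. Sections~\ref{sec:sched} and~\ref{sec:rej} concern one machine and the jobs dispatched to it, so we omit the index $i$ there.

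\subsection{Scheduling policy}\label{sec:sched}

The \emph{size class} of $j$ is $a_j=\lceil\log_2p_j\rceil$. Let $W_j$ be the total weight of the jobs of this class that have been dispatched to the machine up to and including $j$. The \emph{padding} of $j$ is
\[
e_j=0\quad\text{in }\A,\qquad\qquad e_j=\frac{w_jp_j}{\sqrt\epsilon\,W_j}\quad\text{in }\R.
\]
When $j$ arrives, a \emph{slot} of length $q_j=p_j+2e_j$ joins the queue of the machine, and an \emph{offset} $u_j$ is drawn independently and uniformly from $[0,e_j]$. The slot has density $\rho_j=w_j/q_j$. The job and its slot have \emph{level} $\ell_j=\lfloor\log_b\rho_j\rfloor$. In \A{} we simply have $q_j=p_j$ and $u_j=0$.

The machine serves one slot at a time at unit rate, and a slot leaves the queue once it is fully served. While a job is running, the machine serves the slot of that job. At all other times it selects, preemptively, the earliest-arrived slot of the highest level in the queue. Job $j$ starts when its slot is selected and has received exactly $u_j$ units of service, unless $j$ has been rejected. Serving a slot whose job is not running means that the machine is physically idle. Thus slots may be preempted, but jobs are not.

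At any one time, we first handle a completion, then the arrivals one by one, and then select a slot.

\subsection{Rejection policies}\label{sec:rej}

The following rules are applied in order when a job $j$ arrives. All counters and accounts start at $0$.

\begin{enumerate}
\item \textbf{Preempt rule.} If a job $\kappa$ is running and $\rho_j\ge\rho_\kappa/\theta$, let
\[
f_j=\min\Bigl\{1,\frac{w_\kappa/\gamma-\ct_\kappa}{w_j}\Bigr\}
\]
and add $f_jw_j$ to $\ct_\kappa$. If $\ct_\kappa$ has now reached $w_\kappa/\gamma$, reject $\kappa$. When no job is running or $\rho_j<\rho_\kappa/\theta$, let $f_j=0$.

\item \textbf{Credit rule.} Each level $c$ has an account $K_c$, and $j$ brings a credit of $\gamma q_j$. In \R, all of it is added to $K_{\ell_j}$. In \A, a fraction $f_j$ of it is \emph{transferred} to $K_{\ell_\kappa}$, with $\kappa$ as above, and the rest is added to $K_{\ell_j}$.

Then $j$ is \emph{tested}: if $K_{\ell_j}\ge q_j$, we reject $j$, delete its slot and subtract $q_j$ from $K_{\ell_j}$. Otherwise $j$ \emph{survives} the test. In \A, a job is tested once more just before it would start. If it is rejected then, the machine selects a slot again.

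\item \textbf{Closing rule (only in \R).} Let $W(a)$ be the total weight of the jobs of size class $a$ so far, including $j$. Each class has an account $M(a)$ and is either open or closed. Initially all classes are closed.
\begin{enumerate}
\item If $W(a_j)>M(a_j)$, class $a_j$ becomes open, if it is not open already.
\item Job $j$ pays the amount $\gamma w_j$ into the account of the largest open class $a$. If $M(a)$ reaches $2W(a)$, the class \emph{closes}, and the rest of the payment goes in the same way to the next largest open class. Whatever remains when no class is open is discarded.
\item All pending jobs of closed classes are rejected.
\end{enumerate}
\end{enumerate}

Only the credit rule deletes slots. If a job is rejected by another rule, its slot stays in the queue until it is fully served. Rejected jobs are kept alive in a similar way in~\cite{GKL,LMTST}.

\begin{lemma}\label{lem:prop}
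The rules have the following properties.
\begin{description}
\item[(Property 1)] In \A, the credit transferred during the execution of $\kappa$ is at most $\theta p_\kappa$.
\item[(Property 2)] Suppose that at some moment the queue has no slot of level $d$. From then to any later moment, $K_d$ grows by at most $2m$, where $m$ is the largest length of a slot of level $d$ that arrives in between ($m=0$ if there is none).
\item[(Property 3)] In \R, we always have $M(a)\le2W(a)$, and $W(a)\le M(a)$ for every class that is closed in step~(c). Between consecutive closings of a class, $W(a)$ at least doubles.
\end{description}
\end{lemma}
\begin{proof}
A job with $f_j>0$ has $q_j\le\theta w_j/\rho_\kappa$, and $\sum_jf_jw_j\le w_\kappa/\gamma$ over the execution of $\kappa$. So the transfers total at most $\theta w_\kappa/\rho_\kappa=\theta p_\kappa$. This is Property~1.

The account $K_d$ grows only when a job of level $d$ arrives, or by a transfer while a job of level $d$ runs. An arrival that is rejected by its test lowers $K_d$ overall. If no job of level $d$ survives a test in the period, then none runs and $K_d$ does not grow. Otherwise, $K_d<m$ just after the last such test, and only transfers can raise it afterwards. In \A{} every start directly follows a survived test, so at most one job of level $d$ runs afterwards. By Property~1 the transfers add at most $\theta m$. This proves Property~2.

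Property~3 holds because a class closes exactly when $M(a)=2W(a)$, receives nothing while it is closed, and opens as soon as $W(a)>M(a)$.
\end{proof}

\begin{lemma}\label{lem:budget}
At every time, each algorithm has rejected at most an $\epsilon$-fraction of the weight released so far.
\end{lemma}
\begin{proof}
A job $\kappa$ rejected by the preempt rule has $w_\kappa=\gamma\,\ct_\kappa$. These rejections are therefore covered by charging $\gamma f_jw_j$ to each job $j$.

One unit of credit at level $c$ leads to the rejection of weight at most $b^{c+1}$. We have $b^{\ell_j+1}\le b\rho_j$, and for a transfer we have $b^{\ell_\kappa+1}\le b\theta\rho_j$. In \A, the total charge to $j$ is thus at most
\[
\gamma w_j\bigl(f_j+b\theta f_j+b(1-f_j)\bigr)\le(1+2\theta)\gamma w_j=\epsilon w_j .
\]
In \R, the first two rules charge at most $(1+b)\gamma w_j$ to $j$. By Property~3, the closing rule rejects weight at most $\sum_aM(a)\le\gamma\sum_jw_j$. Finally, $(2+b)\gamma\le\epsilon$.
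\end{proof}

\subsection{Dispatching policy}

For $z>0$, let $V_i(z,t)$ be the workload at speed $1+\eta$ of the jobs dispatched to $i$ with $\delta_{ij}\ge z$, taken with sizes $p_{ij}$. Rejected jobs are included. When $j$ arrives, we compute
\[
\alpha_{ij}=p_{ij}\int_0^{\delta_{ij}}V_i^{<j}(z,r_j)\,dz+\Bigl(\frac1\theta+\frac12\Bigr)w_jp_{ij}
\]
for each machine with $p_{ij}<\infty$, and we dispatch $j$ to a machine that minimizes $\alpha_{ij}$.

This rule does not look at the real schedule. Consequently, in \R{} the assignment, the slot lengths and levels, the set of deleted slots and the closing times are all determined by the instance alone.

\subsection{Dual variables}

We set
\[
\alpha_j=\min_i\alpha_{ij},\qquad\qquad\beta_{it}=\int_0^\infty V_i(z,t)\,dz .
\]
Let $\Phi_i=\int\beta_{it}\,dt$ be the \emph{virtual cost} of machine $i$. Let $P_i=\sum_jw_jp_{ij}$, where the sum is over the jobs dispatched to $i$.

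\section{Analysis}

Lemma~\ref{lem:dual} bounds $\Phi_i$ and $P_i$ by duality. Lemmas~\ref{lem:delay}--\ref{lem:cost} bound the real cost of a machine and isolate the part that is due to non-preemption. They suffice for Theorem~\ref{thm:det}. For \R, Lemma~\ref{lem:pad} bounds the cost of padding, and Lemmas~\ref{lem:offset} and~\ref{lem:damage} show what the random offsets gain.

\begin{lemma}\label{lem:dual}
We have $\sum_iP_i\le(1+2\theta)\PRE$ and $\sum_i\Phi_i\le\frac{3}{\theta^2\gamma}\PRE$.
\end{lemma}
\begin{proof}
For $t\ge r_j$, Lemma~\ref{lem:work}(i) gives $V_i^{<j}(z,r_j)\le V_i(z,t)+(1+\eta)(t-r_j)$. Integrating over $0<z\le\delta_{ij}$ and using $\alpha_j\le\alpha_{ij}$ yields~\eqref{eq:dual}. So the dual solution is feasible.

Apply Lemma~\ref{lem:work}(iii) to $V_i(z,\cdot)$, integrate over $z$ and sum over $i$. This gives
$\sum_j\alpha_j=\sum_i\bigl((1+\eta)\Phi_i+P_i/\theta\bigr)$. By weak duality,
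\[
\eta\sum_i\Phi_i+\frac1\theta\sum_iP_i\le\Bigl(\frac1\theta+2\Bigr)\PRE .
\]
Both bounds follow, since $\eta=\theta\gamma/2$ and $\theta\le1/4$.
\end{proof}

Until Section~\ref{sec:proofs} we fix a machine and omit its index. Let $Q=\sum_jw_jq_j$. Let $U(z,t)$ be the workload at speed $1+2\eta$ of all slots with $\rho_j\ge z$, deleted or not, and let $\Psi=\iint U(z,t)\,dz\,dt$. For an integer $c$, let $Y_c(t)$ be the remaining length of the slots of level at least $c$ in the queue, after all events at time $t$. We compare $Y_c(t)$ with $U(b^c,t)$ and then sum over the levels with the coefficients $\mu_c=b^{c+1}-b^c=\theta b^c$. These satisfy
\begin{equation}\label{eq:mu}
\rho_j\le\sum_{c\le\ell_j}\mu_c\le b\rho_j,\qquad\qquad\sum_c\mu_c\int U(b^c,t)\,dt\le b\Psi .
\end{equation}
The first sum equals $b^{\ell_j+1}$. The second bound holds because $U(z,t)\ge U(b^c,t)$ for $b^{c-1}<z\le b^c$.

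A \emph{$c$-run} is a maximal interval $[s,s')$ in which the machine serves slots of level at least $c$. If a job $\kappa$ of level below $c$ is running just before $s$, then $s=L_\kappa$ and we say that $\kappa$ \emph{owns} the run. The \emph{window} of the run is $(S_\kappa,s')$ in this case, and $[s,s')$ if the run has no owner. By the scheduling policy, the queue has no slot of level at least $c$ when the window begins (for a run with no owner, just before the arrivals at $s$). Distinct $c$-runs have disjoint windows.

Let $\kappa$ be a job that starts, and let $c>\ell_\kappa$. Let $B_{\kappa c}$ be the total length of the slots of level at least $c$ that arrive in the open interval $(S_\kappa,L_\kappa)$. Let $\Pi_{\kappa c}$ be the credit that jobs of level at least $c$ transfer during the execution of $\kappa$, including a job that causes its rejection. In \R{} we have $\Pi_{\kappa c}=0$. The \emph{delay} that $\kappa$ causes at level $c$, and the \emph{damage} of $\kappa$, are
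\[
D_{\kappa c}=\min\{p_\kappa,B_{\kappa c}\}+\Pi_{\kappa c},\qquad
H_\kappa=\sum_{c>\ell_\kappa}\mu_c\int_{I_{\kappa c}}\bigl(D_{\kappa c}-(1-2\theta)\gamma(t-L_\kappa)\bigr)^+dt .
\]
Here $I_{\kappa c}$ is the $c$-run owned by $\kappa$, or the empty set if there is none. If $\kappa$ never starts, we put $H_\kappa=0$.

\begin{lemma}\label{lem:delay}
Let $\Lambda=b(1/\gamma+2/\theta)$. For every job $\kappa$ that starts,
\[
\sum_{c>\ell_\kappa}\mu_cD_{\kappa c}\le\Lambda w_\kappa\qquad\text{and}\qquad
H_\kappa\le\frac{b\Lambda}{2(1-2\theta)\gamma}\,w_\kappa p_\kappa .
\]
\end{lemma}
\begin{proof}
The coefficients $\mu_c$ with $b^c<\rho_\kappa/\theta$ sum to at most $b\rho_\kappa/\theta$. Since $\rho_\kappa p_\kappa\le w_\kappa$, these levels contribute at most $bw_\kappa/\theta$ to $\sum_c\mu_c\min\{p_\kappa,B_{\kappa c}\}$.

If $b^c\ge\rho_\kappa/\theta$, every job counted in $B_{\kappa c}$ adds its full weight to $\ct_\kappa$, because it arrives strictly before $L_\kappa$. All such jobs together weigh at most $w_\kappa/\gamma$. By~\eqref{eq:mu}, each of them adds at most $b\rho_jq_j=bw_j$ to $\sum_c\mu_cB_{\kappa c}$. So these levels contribute at most $bw_\kappa/\gamma$.

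In the same way, $\sum_c\mu_c\Pi_{\kappa c}\le b\gamma\sum_jf_jw_j\le bw_\kappa$, where $j$ ranges over the arrivals during the execution of $\kappa$. Adding the three terms gives the first bound.

Property~1 implies $D_{\kappa c}\le bp_\kappa$. The integral in $H_\kappa$ is at most $D_{\kappa c}^2/(2(1-2\theta)\gamma)$, so the second bound follows from the first.
\end{proof}

\begin{lemma}\label{lem:run}
Let $[s,s')$ be a $c$-run. Put $D=D_{\kappa c}$ if $\kappa$ owns it and $D=0$ if it has no owner. Let $m_d$ be the largest length of a slot of level $d$ that arrives in its window (or $0$), and let $Z=2\sum_{d\ge c}m_d$. Then for $t\in[s,s')$,
\[
Y_c(t)\le U(b^c,t)+D+Z-(1-\theta)\gamma(t-s).
\]
\end{lemma}
\begin{proof}
We treat a run owned by $\kappa$. For a run with no owner, replace $p_\kappa$, $B_{\kappa c}$ and $\Pi_{\kappa c}$ by $0$.

Let $N$ be the total length of the slots of level at least $c$ that arrive in the window up to time $t$. They bring credit $\gamma N$. The only job of level below $c$ that runs in the window is $\kappa$, so at least $\gamma N-\Pi_{\kappa c}$ of this credit goes to levels at least $c$. By Property~2, the accounts of these levels grow by at most $Z$ in total. Hence slots of these levels with total length at least $\gamma N-\Pi_{\kappa c}-Z$ have been deleted. The others have received service $t-s$. Therefore
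\[
Y_c(t)\le(1-\gamma)N+\Pi_{\kappa c}+Z-(t-s).
\]
Apply the formula for the workload $U(b^c,t)$ once with $t'=S_\kappa\ge s-p_\kappa$ and once with $t'=s$. Since $2\eta=\theta\gamma$, this gives
\[
N\le U(b^c,t)+(1+\theta\gamma)\bigl(t-s+\min\{p_\kappa,B_{\kappa c}\}\bigr).
\]
Combine the two inequalities and use $(1-\gamma)(1+\theta\gamma)\le1-(1-\theta)\gamma$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\chi=1$ for \A{} and $\chi=2$ for \R. The jobs of the machine contribute to $F^+$ at most
\[
P+\chi\Bigl(b\Psi+2\Lambda P+\frac{32\,Q}{\theta^2\gamma}+\sum_\kappa H_\kappa\Bigr).
\]
\end{lemma}
\begin{proof}
The time that jobs spend running contributes at most $P$. The slot of a waiting job $j$ has remaining length at least $q_j-e_j\ge q_j/\chi$. By~\eqref{eq:mu}, the waiting weight at time $t$ is therefore at most $\chi\sum_c\mu_cY_c(t)$. In view of the second part of~\eqref{eq:mu}, it remains to bound
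\begin{equation}\label{eq:excess}
\sum_c\mu_c\int\bigl(Y_c(t)-U(b^c,t)\bigr)^+dt .
\end{equation}
If $Y_c(t)>0$, then either a job $\kappa$ of level below $c$ is running at $t$, or $t$ lies in a $c$-run.

In the first case, all slots counted in $Y_c(t)$ arrived in $(S_\kappa,t]$. Hence
\[
Y_c(t)\le\min\{B_{\kappa c},\,U(b^c,t)+2p_\kappa\}\le U(b^c,t)+2D_{\kappa c}.
\]
By Lemma~\ref{lem:delay}, such times contribute at most $2\Lambda P$ to~\eqref{eq:excess}.

In the second case, Lemma~\ref{lem:run} bounds the integrand by
\[
\bigl(D-(1-2\theta)\gamma(t-s)\bigr)^++\bigl(Z-\theta\gamma(t-s)\bigr)^+ .
\]
The first terms contribute $\sum_\kappa H_\kappa$. The second term integrates to at most $Z^2/(2\theta\gamma)$ over the run. Since $\sum_{n\ge0}b^{-n/2}\le4/\theta$, the Cauchy--Schwarz inequality gives
$Z^2\le\frac{16}\theta\sum_{d\ge c}b^{(d-c)/2}m_d^2$. The windows of the $c$-runs are disjoint, so
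\[
\sum_c\mu_c\sum_{c\text{-runs}}Z^2\le\frac{16}\theta\sum_jq_j^2\sum_{c\le\ell_j}\theta b^c\,b^{(\ell_j-c)/2}
\le\frac{64}\theta\sum_jq_j^2\,b^{\ell_j}\le\frac{64\,Q}\theta .
\]
Dividing by $2\theta\gamma$ completes the proof.
\end{proof}

The next three lemmas concern \R. From now on $W(a)$ and $M(a)$ denote final values. Since $2^{a_j}<2p_j$, we have
\begin{equation}\label{eq:classes}
\sum_a2^aW(a)\le2P .
\end{equation}

\begin{lemma}\label{lem:pad}
In \R, we have $Q\le3P/\sqrt\epsilon$ and $\Psi\le\Phi+O(P/\epsilon^{3/2})$.
\end{lemma}
\begin{proof}
The first bound holds because $w_j\le W_j$. For the second, let $\Gamma(z)=\sum_{j:\rho_j\ge z}2e_j$. Split each slot into the parts $p_j$ and $2e_j$, and split the speed into $1+\eta$ and $\eta$. As $\rho_j\le\delta_j$, Lemma~\ref{lem:work} gives
\[
\Psi\le\Phi+\frac1{2\eta}\int_0^\infty\Gamma(z)^2\,dz .
\]
Using $2e_j\rho_j\le w_j$, we obtain
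\[
\int_0^\infty\Gamma(z)^2\,dz=\sum_{j,h}4e_je_h\min\{\rho_j,\rho_h\}
\le\frac2{\sqrt\epsilon}\sum_{j,h}w_jw_h\min\Bigl\{\frac{p_j}{W_j},\frac{p_h}{W_h}\Bigr\}.
\]
Consider the pairs with $a_j=a'$ and $a_h=a$, where $a'\le a$. Bound the last minimum by $(2^{a'}/W_j)^{2/3}(2^a/W_h)^{1/3}$. The $W_j$ are the partial sums of the weights in a class, so for $0<y<1$,
\[
\sum_{j:\,a_j=a}w_jW_j^{-y}\le\int_0^{W(a)}x^{-y}\,dx=\frac{W(a)^{1-y}}{1-y}.
\]
These pairs therefore contribute to the double sum at most
\[
\tfrac92\,2^{-(a-a')/3}\bigl(2^{a'}W(a')\bigr)^{1/3}\bigl(2^aW(a)\bigr)^{2/3}
\le\tfrac92\,2^{-(a-a')/3}\bigl(2^{a'}W(a')+2^aW(a)\bigr).
\]
By symmetry and~\eqref{eq:classes}, the double sum is $O(P)$. The lemma follows because $\eta=\epsilon/32$.
\end{proof}

For a job $\kappa$ and a time $T$, let $\mathcal{E}(\kappa,T)$ be the event that $\kappa$ starts before $T$, that $L_\kappa\le T$, and that only slots of level above $\ell_\kappa$ are served during $[L_\kappa,T)$.

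\begin{lemma}\label{lem:offset}
Fix a time $T$ and a size class $a$. Let $J$ be the set of jobs of class $a$ released before $T$, and let $w(J)$ be their total weight. Then
\[
\sum_{\kappa\in J}w_\kappa p_\kappa\Pr[\mathcal{E}(\kappa,T)]=O\bigl(\sqrt\epsilon\;2^a\,w(J)\bigr).
\]
\end{lemma}
\begin{proof}
Fix a level $c$ and condition on the offsets of all jobs of level below $c$. Let $\mathcal{T}$ be the set of times at which a slot of level at least $c$ is served. We first note that $\mathcal{T}$ does not depend on the other offsets. Indeed, the machine serves such a slot exactly when $Y_c>0$ and no job of lower level is running. The quantity $Y_c$ falls at unit rate at these times, whichever slot is served, and its jumps are determined by the instance. The rejection of a job of lower level depends only on the instance and on the time at which that job starts. Thus $Y_c$ and the state of the lower levels evolve without reference to the other offsets.

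Let $G(t)$ be the service that levels above $c$ receive before time $t$. Let $G^*(t)$ be the service that they would receive if they had absolute priority during $\mathcal{T}$. Absolute priority maximizes this service, so $G(t)\le G^*(t)$. Equality holds whenever the real queue has no slot of level above $c$. The function
\[
X(t)=|\mathcal{T}\cap[0,t)|-G^*(t)
\]
is non-decreasing and is fixed by our conditioning. It is at most the service that level $c$ really receives before $t$, with equality whenever the real queue has no slot of level above $c$.

Let $\kappa$ be a job of level $c$ whose slot is not deleted, and let $o_\kappa$ be the total length of the earlier undeleted slots of level $c$. Slots of one level are served in order of arrival, and no higher slot is present when $\kappa$ starts. Hence $X(S_\kappa)=o_\kappa+u_\kappa$ if $\kappa$ starts. On the event $\mathcal{E}(\kappa,T)$, level $c$ receives service at most $p_\kappa$ during $[S_\kappa,T)$, and so
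\[
o_\kappa+u_\kappa\le X(T)\le o_\kappa+u_\kappa+p_\kappa .
\]
This confines $u_\kappa$ to a fixed interval of length $p_\kappa$, which has probability at most $\min\{1,p_\kappa/e_\kappa\}\le3p_\kappa/q_\kappa$. It also requires $X(T)\in[o_\kappa,o_\kappa+q_\kappa]$, which holds for at most two of the jobs under consideration. For $\kappa\in J$ of level $c$ we have $w_\kappa p_\kappa\cdot3p_\kappa/q_\kappa=3\rho_\kappa p_\kappa^2\le3b^{c+1}4^a$. Removing the conditioning, we find that level $c$ contributes at most $6b^{c+1}4^a$ to the sum in the lemma.

Finally, every $\kappa\in J$ satisfies
\[
b^{\ell_\kappa}\le\frac{w_\kappa}{2e_\kappa}=\frac{\sqrt\epsilon\,W_\kappa}{2p_\kappa}\le\frac{\sqrt\epsilon\,w(J)}{2^a}.
\]
Summing the geometric series over these levels, with $b=5/4$, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:damage}
In \R, we have $\E\bigl[\sum_\kappa H_\kappa\bigr]=O(P/\epsilon^{3/2})$.
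\end{lemma}
\begin{proof}
The class of a job $\kappa$ is open when $\kappa$ starts. Let $T_\kappa>S_\kappa$ be the next time at which this class closes, or $\infty$ if it never does. The closing rule ensures that $L_\kappa\le T_\kappa$. Split the integrals in $H_\kappa$ into an early part, where $t<T_\kappa$, and a late part, where $t\ge T_\kappa$.

\medskip\noindent\textbf{The early parts.}
For a job $h$, let $y_h$ be the sum over the classes $a$ of $2^a$ times the amount that $h$ pays into $M(a)$. By Property~3 and~\eqref{eq:classes},
\[
\sum_hy_h=\sum_a2^aM(a)\le4P .
\]
Suppose that the slot of $h$ is served at a time $t\in I_{\kappa c}$ with $t<T_\kappa$. Then $\ell_h\ge c$ and $S_\kappa<r_h<T_\kappa$. Class $a_\kappa$ stayed open while $h$ paid, so the whole payment went to classes at least $a_\kappa$. Hence $y_h\ge\gamma w_hp_\kappa$, and the integrand at $(c,t)$ is at most $D_{\kappa c}\le p_\kappa\le y_h/(\gamma w_h)$.

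Each pair $(c,t)$ belongs to at most one owner, and the slot of $h$ is served for a time at most $q_h$. By~\eqref{eq:mu}, the early parts sum to at most
\[
\sum_hq_h\cdot b\rho_h\cdot\frac{y_h}{\gamma w_h}=\frac b\gamma\sum_hy_h=O(P/\epsilon).
\]

\medskip\noindent\textbf{The late parts.}
If the late part of $H_\kappa$ is positive, then a run owned by $\kappa$ extends beyond $T_\kappa$, so $\mathcal{E}(\kappa,T_\kappa)$ holds. Moreover, $H_\kappa=O(w_\kappa p_\kappa/\epsilon^2)$ by Lemma~\ref{lem:delay}. The closing times are determined by the instance, so we may apply Lemma~\ref{lem:offset} to each closing of each class. By Property~3, the weights $w(J)$ at the closings of class $a$ sum to at most $2W(a)$. The expected sum of the late parts is therefore
\[
O(\epsilon^{-2})\sum_a\sqrt\epsilon\;2^aW(a)=O(P/\epsilon^{3/2}).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:det} and~\ref{thm:rand}}\label{sec:proofs}

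Both algorithms respect the rejection budget by Lemma~\ref{lem:budget}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
In \A{} we have $q_j=p_j$, so $Q=P$ and $\Psi\le\Phi$ on each machine. Lemmas~\ref{lem:delay} and~\ref{lem:cost} give
\[
F^+\le\Bigl(\frac{b\Lambda}{2(1-2\theta)\gamma}+1+2\Lambda+\frac{32}{\theta^2\gamma}\Bigr)\sum_iP_i+b\sum_i\Phi_i .
\]
Since $\gamma/\theta\le16\theta$, we have $\Lambda=(1+O(\theta))/\epsilon$. Lemma~\ref{lem:dual} now yields
\[
F^+\le\Bigl(\frac{1+O(\theta)}{2\epsilon^2}+O\Bigl(\frac1{\theta^2\epsilon}\Bigr)\Bigr)\PRE .
\]
With $\theta=\epsilon^{1/3}/4$, both error terms are $O(\epsilon^{-5/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
In \R{} we have $\theta=1/4$, $\gamma=\epsilon/4$ and $\Lambda=O(1/\epsilon)$. Lemmas~\ref{lem:cost}, \ref{lem:pad} and~\ref{lem:damage} give
\[
\E[F^+]=O\Bigl(\sum_i\Phi_i+\epsilon^{-3/2}\sum_iP_i\Bigr),
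\]
which is $O(\epsilon^{-3/2})\PRE$ by Lemma~\ref{lem:dual}.
\end{proof}

\section{Lower Bounds}

We use one machine, and give every job infinite size on all other machines. We may assume that $\epsilon\le2^{-12}$. For larger $\epsilon$ the claims follow from the ratio being at least $1$, as an instance with a single job shows.

A \emph{stream} of density $\rho$ on an interval is obtained by cutting the interval into equal pieces. At the start of each piece we release a job of density $\rho$ whose size is the length of the piece. We take the pieces so short that every job has weight at most $1$, and that running all the jobs on arrival costs at most $1$ in total.

The \emph{lag} of a set $J$ of jobs at time $t$ is the total size of its jobs released by $t$, minus the time spent on them by $t$. Suppose that $J$ contains a stream on $[\tau,\tau')$. Then the lag at any $t\in[\tau,\tau']$ is at least the lag just before $\tau$, plus the time in $[\tau,t)$ that is not spent on $J$. Let $\rej(t)$ be the weight rejected by time $t$, and let $\rej$ be the total rejected weight.

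\begin{lemma}\label{lem:lag}
Suppose that all jobs of $J$ have density $\rho$, and that the lag of $J$ is at least $d$ throughout an interval of length $T$. Then the pending weight at each time $t$ of this interval is at least $\rho d-\rej(t)$, and $F\ge T(\rho d-\rej)$.
\end{lemma}
\begin{proof}
The jobs of $J$ that are released but not completed by $t$ have total size at least $d$, and hence weight at least $\rho d$. Of this weight, at most $\rej(t)$ is rejected by time $t$, and at most $\rej$ is ever rejected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}(a)}

\begin{proof}
Let $k=1/(2\epsilon)$. We release three jobs of size $1$, with weights $1$, $k$ and $k^2$. The first two make the algorithm run the third one later than the adversary does. Job~1 is released at time $0$, job~2 at time $S_1+\epsilon$, and job~3 at time $S_2+\epsilon$.

Since $\epsilon(1+k)<1$, nothing can be rejected before job~3 arrives, and job~1 is complete by then. Since $\epsilon(1+k+k^2)<k$, jobs~2 and~3 cannot be rejected before further jobs arrive. An algorithm of finite cost therefore starts all three jobs, with $S_2\ge S_1+1$ and $S_3\ge S_2+1$.

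Now release a stream of density $\rho=(1/\epsilon-3)k^2$ on $[S_3+\epsilon,\,S_3+1+T)$, where $T\le1/\epsilon$ is chosen below. For $0\le x\le T$, the weight released by time $S_3+1+x$ is at most $2k^2+\rho(1+x)<k^2/\epsilon+\rho x$. Hence
\[
\rej(S_3+1+x)<k^2+\epsilon\rho x\le\epsilon\rho(2+x),
\]
and likewise $\rej\le\epsilon\rho(2+T)$. The case $x=0$ shows that job~3 is not rejected. So the stream has lag at least $1-\epsilon$ during its last $T$ time units. By Lemma~\ref{lem:lag},
\begin{align*}
F^+&\ge\int_0^T\rho(1-3\epsilon-\epsilon x)\,dx=\rho\Bigl(\frac1{2\epsilon}-3\Bigr)&&\text{if }T=\frac1\epsilon,\\
F&\ge T\rho(1-3\epsilon-\epsilon T)=\rho\Bigl(\frac1{4\epsilon}-\frac32\Bigr)&&\text{if }T=\frac1{2\epsilon}.
\end{align*}

The adversary runs job~2, job~3 and the stream jobs on arrival, and these executions do not overlap. It runs job~1 in the first idle period of length at least $1$. This period is preceded by at most three shorter idle periods and by at most $T+3$ units of work, so job~1 completes by time $T+7$. Thus $\OPT\le k^2+k+T+8=(1+O(\epsilon))k^2$. Both ratios follow.
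\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}(b)}

\begin{proof}
Let $n=\lfloor1/(32\sqrt\epsilon)\rfloor$, so that $n\ge2$, $n=\Theta(\epsilon^{-1/2})$ and $\epsilon n^2\le2^{-10}$. We construct an instance with $\OPT=O(n)$ and $\E[F]=\Omega(n^2/\epsilon)$. It depends on the algorithm but not on its random choices.

A job of size $p$ \emph{blocks} at time $\tau$ if it started in $(\tau-3p/4,\tau)$ and was not rejected before $\tau$. Unless it is rejected later, it then runs throughout $[\tau,\tau+p/4]$. Whether a job blocks at $\tau$ is not affected by jobs released at or after $\tau$. A job runs without blocking for a time at most $p/4$.

Begin with $n$ \emph{light} jobs of size $1$ and weight $1$, released at times $0,1,\dots,n-1$.

\medskip\noindent\textbf{Case 1:} At every $\tau\in[0,n)$, the probability that some light job blocks is less than $1/4$.

The expected work done by time $n$ is at most $n/4+n/4$, so the light jobs have expected lag at least $n/2$ at time $n$. Add a stream of density $1$ on $[n,n+T)$ with $T=n/(8\epsilon)$. Then $\E[\rej]\le\epsilon(n+T)\le n/4$. Lemma~\ref{lem:lag}, applied to the set of all jobs, gives $\E[F]\ge Tn/4=\Omega(n^2/\epsilon)$. Running every job on arrival costs at most $n+1$.

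\medskip
If Case~1 does not hold, fix a time $\tau\in[0,n)$ at which some light job blocks with probability at least $1/4$. Keep only the light jobs released before $\tau$. Add $n$ \emph{heavy} jobs of weight $n$ and size $p=1/(4n)$, released at times $\tau,\tau+p,\dots,\tau+(n-1)p$. They have density $4n^2$ and total size $1/4$.

This instance has total weight at most $2n^2$, and every weight is at least $1$. So the probability that any job is rejected is at most $2\epsilon n^2\le1/8$. Hence, with probability at least $1/8$, a light job runs throughout $[\tau,\tau+1/4)$. Call this event $\mathcal{E}$, and let $I=[\tau+1/4,\tau+5/4)$.

In both remaining cases, the adversary runs every job on arrival except the last light job. These jobs cost at most $n+n/4+1$.

\medskip\noindent\textbf{Case 2:} At every $\tau'\in I$, the probability that some heavy job blocks is less than $1/128$.

On $\mathcal{E}$, the heavy jobs receive no work before $I$. In total they receive at most $1/16$ units of work while not blocking. The lag is never negative, so their expected lag at the end of $I$ is at least
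\[
\frac18\Bigl(\frac14-\frac1{16}\Bigr)-\frac1{128}=\frac1{64}.
\]
Add a stream of density $4n^2$ and length $T=1/(256\epsilon)$ that starts at the end of $I$. Then $\E[\rej]\le\epsilon(2n^2+4n^2T)\le n^2/32$. Lemma~\ref{lem:lag}, applied to the heavy jobs and the stream, gives
\[
\E[F]\ge T\Bigl(\frac{n^2}{16}-\frac{n^2}{32}\Bigr)=\Omega(n^2/\epsilon).
\]
The adversary runs the last light job during $I$, at a cost of at most $9/4$.

\medskip\noindent\textbf{Case 3:} At some $\tau'\in I$, the probability that some heavy job blocks is at least $1/128$.

Add a stream of density $\rho=16n^4$ on $[\tau',\,\tau'+p/4+T)$ with $T=p/(4096\epsilon)$. Note that $\rho p/4=n^3$ and $\epsilon\rho T=n^3/1024$. The weight released by time $\tau'+p/4$ is at most $2n^2+n^3+1\le4n^3$. So the probability that a heavy job is rejected by then is at most $4\epsilon n^2\le1/256$.

With probability at least $1/256$, a heavy job therefore runs throughout $[\tau',\tau'+p/4]$, and then the stream has lag at least $p/4$ during its last $T$ time units. Moreover, $\E[\rej]\le4\epsilon n^3+\epsilon\rho T\le n^3/512$. Lemma~\ref{lem:lag}, applied to the stream, gives
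\[
\E[F]\ge T\Bigl(\frac{n^3}{256}-\frac{n^3}{512}\Bigr)=\Omega(n^2/\epsilon).
\]
The adversary runs the last light job after the stream, at a cost of at most $T+4=O(1/(n\epsilon))=O(n)$.

\medskip
In each case the competitive ratio is $\Omega(n/\epsilon)=\Omega(\epsilon^{-3/2})$.
\end{proof}

\end{document}
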